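\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PC}{\textsc{Pure-Circuit}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The Complexity of Course Allocation\\ through a Single Gadget}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Budish proved that every course allocation economy has an approximate competitive equilibrium from equal incomes (A-CEEI). Othman, Papadimitriou and Rubinstein proved that finding one is $\PPAD$-complete. We give a short proof of both halves of their theorem. For hardness, one kind of student and one rule for capacities replace all of their gate gadgets, and their amplification of course sizes becomes unnecessary. The reduction works with bundles of three courses and with budgets that differ by as much as $1/12$. For membership, random budgets make demand piecewise linear, so no general position argument and no set-valued map is needed.
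\end{abstract}

\section{Introduction}

A school that must ration seats in its courses can do so by running a market. It hands every student the same amount of artificial money, and looks for prices at which the students' favorite affordable schedules fit the classrooms. Since seats are indivisible, there may be no such prices. Budish \cite{Bud11} showed that two small concessions restore existence: budgets may differ slightly, and enrollments may miss capacities slightly. The resulting solution, A-CEEI, is used in practice, where it is computed by heuristics \cite{BGORZ23}.

Othman, Papadimitriou and Rubinstein \cite{OPR} determined its worst-case complexity. They showed that the problem is $\PPAD$-complete when the permitted difference in budgets is polynomially small. Rubinstein \cite{Rub18} later extended the hardness to an unspecified constant difference, by feeding a harder circuit problem into the same reduction. Budish et al.\ \cite{BGORZ23} extended it to the class of utilities used in practice.

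Both halves of the proof in \cite{OPR} take work. The hardness half simulates eight types of gates by prices. It then has to face the fact that the students who read a price also disturb it. Each gate must therefore be much larger than the gates it feeds, which cannot be arranged around a cycle, and a further gadget with ten interior courses is built to restore the sizes. The membership half follows Budish's existence proof. It constructs taxes that put all budget hyperplanes in general position, finds a Kakutani fixed point of a convexified price adjustment, and analyzes demand in the cells around that point.

This paper proves the theorem without these steps, and with an explicit constant.

\medskip
\noindent{\bf Theorem \ref{thm:main}, informal statement.}
Finding the equilibrium that Budish's theorem promises is $\PPAD$-complete, even if budgets may range over $[1,13/12]$ and each student wants at most three courses.
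\medskip

The main idea is to make reading a price harmless. A student who reads some courses has them in \emph{both} of her nonempty bundles. As long as she can afford them, she takes them, and so her seats can be added to the capacities in advance. Gates of equal size can then be wired together in any way, including cycles.

Several ingredients are due to others. Forcing two prices to sum to about $1$ by bundling the courses is the NOT gadget of \cite{OPR}, and a fallback bundle like ours occurs inside their amplification gadget. We reduce from the \PC{} problem of Deligkas, Fearnley, Hollender and Melissourgos \cite{DFHM24}, and we follow them in building a PURIFY gate from two different thresholds. The closest work to our membership proof is that of Nguyen, Teytelboym and Vardi \cite{NTV23,NTV25}. They reprove Budish's existence theorem by clearing the market in expectation under random budgets, and then rounding with the Shapley--Folkman bound of Budish and Reny \cite{BR20}. We take their route and observe that, with uniform budgets, its first step is a piecewise linear fixed point problem. We make the second step algorithmic by conditional expectations, as \cite{OPR} did for Budish's rounding. We prove everything that we use about markets.

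\section{The Course Allocation Problem}

An economy has $M$ courses, with integer capacities $q_1,\dots,q_M\ge 0$, and $N$ students. A \emph{bundle} is a set of at most $k$ courses, which we identify with its indicator vector in $\{0,1\}^M$. As in \cite[Remark 1]{OPR}, the input gives each student $i$ an explicit list $\Psi_i$ of distinct bundles, from best to worst. The last one is the empty bundle. At prices $p\in\mathbb{R}_{\ge0}^M$ and budget $b$, her \emph{demand} is the first bundle $x$ on her list with $p\cdot x\le b$.

\begin{defn}
Given prices $p$ and bundles $x_1,\dots,x_N$, let
\[
z_j=\begin{cases}
\sum_i x_{ij}-q_j & \text{if } p_j>0,\\
\max\{0,\ \sum_i x_{ij}-q_j\} & \text{if } p_j=0.
\end{cases}
\]
The \emph{clearing error} is the Euclidean norm $\|z\|$.
\end{defn}

\begin{defn}
An \emph{$(\alpha,\beta)$-CEEI} consists of prices $p$, budgets $b_i\in[1,1+\beta]$ and bundles $x_i$, such that each $x_i$ is the demand of student $i$ at $p$ and $b_i$, and the clearing error is at most $\alpha$.
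\end{defn}

Budish's theorem \cite{Bud11} says that a $(\sqrt{kM/2},\beta)$-CEEI exists for every $\beta>0$. We do not assume it, since it follows from Appendix \ref{sec:in}.

\subsection*{Fixed Points and PPAD}

The class $\PPAD$ \cite{Pap94} captures search problems whose solutions are guaranteed by Brouwer's theorem. Like \cite{OPR}, we use one general-purpose result to place a problem in the class, and one to prove hardness. The first is the following, and the second is Theorem \ref{thm:pc} below.

\begin{thm}[{Etessami and Yannakakis \cite[Section 5]{EY10}}]\label{thm:ey}
Let $B>0$ be rational, and let $G\colon[0,B]^M\to[0,B]^M$ be given by an acyclic circuit whose gates are rational constants, $+$, $-$, $\min$, $\max$ and multiplication by a rational constant. Then $G$ has a rational fixed point of polynomial bit length, and the problem of finding one is in $\PPAD$.
\end{thm}

\section{$\PPAD$-Completeness of A-CEEI}

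\begin{thm}\label{thm:main}
The problem of computing a $(\sqrt{kM/2},\beta)$-CEEI is in $\PPAD$, with any rational $\beta>0$ given as part of the input. It is $\PPAD$-hard whenever $0<\beta\le 1/12$, even if $k=3$ and every student lists only two nonempty bundles.
\end{thm}

The parameter $\beta$ may depend on the size of the economy. In particular, the problem is $\PPAD$-complete for polynomially small $\beta$, which is Theorem 2 of \cite{OPR}.

\subsubsection*{Membership in $\PPAD$}

We first find prices that clear the market on average when budgets are drawn uniformly from $[1,1+\beta]$. Keeping these prices, we then choose one outcome for each student so that the total stays near its mean. Appendix \ref{sec:in} gives the full proof. We turn to hardness.

\subsubsection*{The problem \PC}

\begin{defn}[\cite{DFHM24}]
An instance of \PC{} is a set $V$ of nodes and a set of gates. Each gate involves three distinct nodes, and each node is the output of exactly one gate. Cycles are allowed. The task is to give every node a value in $\{0,1,\bot\}$ so that all gates are satisfied:
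\begin{enumerate}
\item NOR, with inputs $u,v$ and output $w$. If both inputs are $0$, the output is $1$. If some input is $1$, the output is $0$.
\item PURIFY, with input $u$ and outputs $v,w$. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.
\end{enumerate}
\end{defn}

\begin{thm}[{\cite[Theorem 2.1]{DFHM24}}]\label{thm:pc}
\PC{} is $\PPAD$-complete.
\end{thm}

\subsubsection*{Overview of the Reduction}

A \emph{network} is a directed graph without loops, in which every node $w$ has at least one incoming edge and has a \emph{width} $d_w\in\{1,2\}$. We turn a network into an economy in which node $w$ owns $d_w$ courses. Each of them will cost about $1$ minus the largest total price of a predecessor of $w$, until the total price of $w$ reaches $1$. Thus a node negates its input, and a node of width two also doubles the result. This gives a NOR gate at once, and two short paths give a PURIFY gate.

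\subsubsection*{The gadget}

Fix a network and a positive integer $m$. The economy is as follows.
\begin{itemize}
\item Each node $w$ has its own set $C_w$ of $d_w$ courses.
\item For each edge $u\to w$ and each course $c\in C_w$, there is a \emph{group} of $2m$ students with the list
\[
C_u\cup\{c\}\ \succ\ C_u\ \succ\ \emptyset .
\]
\item Each course is $m$ seats short: its capacity is the number of students whose lists mention it, minus $m$.
\end{itemize}
Every course is mentioned by at least one group, so capacities are positive. Given prices, write
\[
P_w=\sum_{c\in C_w}p_c
\qquad\text{and}\qquad
Y_w=\max_{u\to w}P_u .
\]

\begin{lemma}\label{lem:gadget}
In every $(\alpha,\beta)$-CEEI with $\alpha<m$, every node $w$ satisfies
\[
\min\{1,\ d_w(1-Y_w)\}\ \le\ P_w\ \le\ d_w\max\{0,\ 1+\beta-Y_w\}.
\]
\end{lemma}

\begin{proof}
We show that if either bound fails, then some course $c$ has $|z_c|\ge m>\alpha$.
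\begin{itemize}
\item Suppose that $P_w<1$ and $P_w<d_w(1-Y_w)$. Then the cheapest course $c\in C_w$ has $p_c<1-Y_w$. Consider a student whose list mentions $c$. If her edge is an edge $u\to w$, her first bundle is $C_u\cup\{c\}$. It costs $P_u+p_c<1$, so she takes it. Otherwise her edge leaves $w$. She can afford $C_w$, so she takes one of her two nonempty bundles, and both contain $c$. Hence everyone who mentions $c$ takes it, and $z_c=m$.

\item Suppose that $P_w>d_w\max\{0,1+\beta-Y_w\}$. Then the most expensive course $c\in C_w$ has $p_c>0$ and $p_c>1+\beta-Y_w$. Choose an edge $u\to w$ with $P_u=Y_w$. The $2m$ students in the group of this edge and of $c$ cannot afford $C_u\cup\{c\}$. Their other bundles do not contain $c$, because $u\ne w$. Hence $z_c\le m-2m=-m$.\qedhere
\end{itemize}
\end{proof}

\subsubsection*{Gates from the gadget}

Given an instance of \PC, we form a network on $V$ and some new nodes. All nodes of $V$ have width two.
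\begin{itemize}
\item For a NOR gate with inputs $u,v$ and output $w$, add the edges $u\to w$ and $v\to w$.
\item For a PURIFY gate with input $u$ and outputs $v,w$, add four new nodes $a,r,s,t$ and the two paths
\[
u\to a\to v
\qquad\text{and}\qquad
u\to r\to s\to t\to w .
\]
The node $r$ has width one, and $a,s,t$ have width two.
\end{itemize}
There are no loops. Since each node of $V$ is the output of exactly one gate, its incoming edges are exactly those added for that gate.

\begin{lemma}\label{lem:gates}
Take an $(\alpha,1/12)$-CEEI of the economy of this network, with $\alpha<m$. Give $w\in V$ the value $0$ if $P_w\le 1/6$, the value $1$ if $P_w\ge1$, and the value $\bot$ otherwise. These values satisfy every gate.
\end{lemma}

\begin{proof}
With $\beta=1/12$, Lemma \ref{lem:gadget} gives the following implications at every node.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{lll}
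\text{width two:}
 & Y\le\frac12\ \Rightarrow\ P\ge1, \qquad & Y\ge1\ \Rightarrow\ P\le\frac16,\\
 & Y\le\frac7{12}\ \Rightarrow\ P\ge\frac56, \qquad & Y\ge\frac56\ \Rightarrow\ P\le\frac12;\\
\text{width one:}
 & Y\le\frac16\ \Rightarrow\ P\ge\frac56, \qquad & Y\ge\frac12\ \Rightarrow\ P\le\frac7{12}.
\end{array}
\]

\emph{NOR.} If both inputs are $0$, then $Y_w\le1/6$, so $P_w\ge1$. If some input is $1$, then $Y_w\ge1$, so $P_w\le1/6$.

\emph{PURIFY.} Each of $a,v,r,s,t,w$ has a single predecessor. Following the two paths, we get
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l}
P_u\le\frac12\ \Rightarrow\ P_a\ge1\ \Rightarrow\ P_v\le\frac16,\\
P_u\ge1\ \Rightarrow\ P_a\le\frac16\ \Rightarrow\ P_v\ge1,\\
P_u\le\frac16\ \Rightarrow\ P_r\ge\frac56\ \Rightarrow\ P_s\le\frac12\ \Rightarrow\ P_t\ge1\ \Rightarrow\ P_w\le\frac16,\\
P_u\ge\frac12\ \Rightarrow\ P_r\le\frac7{12}\ \Rightarrow\ P_s\ge\frac56\ \Rightarrow\ P_t\le\frac12\ \Rightarrow\ P_w\ge1.
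\end{array}
\]
If $u$ is $0$, the first and third lines make both outputs $0$. If $u$ is $1$, the second and fourth lines make both outputs $1$. Whatever $P_u$ is, the first or the fourth line applies, so some output is in $\{0,1\}$.
\end{proof}

It remains to choose $m$. The number of courses is $M=O(|V|)$, and it does not depend on $m$. Bundles have size at most $k=3$. Take $m=M$, which exceeds $\sqrt{3M/2}$ because $M\ge2$. Every node has at most two incoming edges, so there are at most $2M$ groups and $N\le4mM$ students. The economy can therefore be written down in polynomial time. For $\beta\le1/12$, every $(\sqrt{kM/2},\beta)$-CEEI is also a $(\sqrt{kM/2},1/12)$-CEEI, and Lemma \ref{lem:gates} turns it into a solution of the \PC{} instance. With Theorem \ref{thm:pc}, this proves the hardness in Theorem \ref{thm:main}. \qed

\begin{rem}
We may take $m$ to be any larger polynomial in $M$. Since $m\ge N/(4M)$, the problem stays hard for every clearing error below $N/(4M)$. This recovers the range $\alpha=\Theta(N/M)$ of \cite{OPR}.
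\end{rem}

\section{Discussion}

The reduction has two separate sources of simplicity. Starting from \PC{} leaves only two gates to simulate, and it is what allows a constant $\beta$. It does not by itself solve the problem of course sizes, since the circuit still has cycles and readers still occupy seats. That problem is solved by the fallback bundle $C_u$ together with the capacity rule, which is why Lemma \ref{lem:gadget} holds on every network with groups of a single size. The readers of a node may drop out once its price exceeds $1$, but by then the node already has the value $1$.

We have not treated the second result of \cite{OPR}, on the $\NP$-hardness of finding equilibria with smaller error than Budish's bound. Our proof also suggests two questions. Is the problem still hard when bundles have only two courses? And how unequal must the budgets be allowed to be before it becomes easy?

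\appendix

\section{A-CEEI $\in\PPAD$}\label{sec:in}

Let $\sigma=\min\{2k,M\}$, so that any two bundles satisfy $\|x-x'\|^2\le\sigma$. We reduce the computation of a $(\sqrt{\sigma M}/2,\beta)$-CEEI to the problem in Theorem \ref{thm:ey}. This suffices, because $\sqrt{\sigma M}/2\le\sqrt{kM/2}$.

\subsection{Finding a fixed point}

Draw the budget of student $i$ uniformly from $[1,1+\beta]$, and let $\lambda_{i,x}(p)$ be the probability that she demands $x$ at prices $p$. Write her list as $x^1\succ x^2\succ\cdots$. She demands one of her first $\ell$ bundles exactly when she can afford the cheapest of them. This has probability
\begin{equation}\label{eq:F}
F_{i,\ell}(p)=\min\Bigl\{1,\ \max\Bigl\{0,\ \tfrac1\beta\bigl(1+\beta-\min_{h\le\ell}p\cdot x^h\bigr)\Bigr\}\Bigr\}.
\end{equation}
With $F_{i,0}=0$, we have $\lambda_{i,x^\ell}=F_{i,\ell}-F_{i,\ell-1}$. Define the expected total demand and the price adjustment by
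\[
D(p)=\sum_i\sum_{x\in\Psi_i}\lambda_{i,x}(p)\,x,
\qquad
G_j(p)=\min\bigl\{1+\beta,\ \max\{0,\ p_j+D_j(p)-q_j\}\bigr\}.
\]
These formulas give a circuit of polynomial size for a map $G$ from $[0,1+\beta]^M$ to itself, and they use only the gates of Theorem \ref{thm:ey}. So finding a rational fixed point of $G$ is in $\PPAD$.

\begin{lemma}\label{lem:clear}
If $G(p)=p$, then $D_j(p)\le q_j$ for every course $j$, with equality if $p_j>0$.
\end{lemma}

\begin{proof}
If $D_j(p)<q_j$, then $G_j(p)=p_j$ forces $p_j=0$. If $D_j(p)>q_j$, it forces $p_j=1+\beta$. But then, with probability one, no student can afford a bundle containing $j$. This gives $D_j(p)=0\le q_j$, a contradiction.
\end{proof}

\subsection{Rounding}

The next lemma is the bound of Budish and Reny \cite{BR20} in algorithmic form.

\begin{lemma}\label{lem:round}
Given nonempty sets of bundles $S_1,\dots,S_N$ and a rational point $D\in\sum_i\operatorname{conv}(S_i)$, we can find in polynomial time bundles $x_i\in S_i$ with $\|\sum_i x_i-D\|^2\le\sigma M/4$.
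\end{lemma}

\begin{proof}
By assumption, the following system in the variables $\mu_{i,x}\ge0$, for $x\in S_i$, is feasible:
\[
\sum_{x\in S_i}\mu_{i,x}=1\quad(i=1,\dots,N),
\qquad
\sum_i\sum_{x\in S_i}\mu_{i,x}\,x=D .
\]
Compute a basic feasible solution, which takes polynomial time \cite{Sch86}. There are $N+M$ equations, so it has at most $N+M$ nonzero entries. Thus, if the distribution $\mu_i$ has $s_i\ge1$ bundles in its support, then $\sum_i(s_i-1)\le M$.

Let $X_i$ and $X_i'$ be independent draws from $\mu_i$, with mean $\bar x_i$. They coincide with probability $\sum_x\mu_{i,x}^2\ge1/s_i$, so
\[
\E\|X_i-\bar x_i\|^2=\tfrac12\,\E\|X_i-X_i'\|^2
\le\frac\sigma2\cdot\frac{s_i-1}{s_i}\le\frac\sigma4\,(s_i-1).
\]
In the last step, both sides vanish if $s_i=1$, and otherwise $s_i\ge2$.

Now choose the bundles greedily. Put $e_0=0$, and for $i=1,\dots,N$ pick the $x_i\in S_i$ that minimizes the norm of $e_i=e_{i-1}+x_i-\bar x_i$. A minimum is at most an average, and $X_i-\bar x_i$ has mean zero, so
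\[
\|e_i\|^2\le\E\|e_{i-1}+X_i-\bar x_i\|^2
=\|e_{i-1}\|^2+\E\|X_i-\bar x_i\|^2 .
\]
Summing over $i$ gives $\|e_N\|^2\le\sigma M/4$. Finally, $e_N=\sum_i x_i-D$.
\end{proof}

\subsection{From a fixed point to an equilibrium}

Let $p$ be a rational fixed point of $G$. Apply Lemma \ref{lem:round} with $S_i=\{x\in\Psi_i:\lambda_{i,x}(p)>0\}$ and $D=D(p)$. Output the prices $p$, the bundles $x_i$ so obtained, and the budgets
\[
b_i=\max\{1,\ p\cdot x_i\}.
\]
All of this takes polynomial time. We check the conditions of an equilibrium.
\begin{itemize}
\item Since $x_i\in S_i$, student $i$ demands $x_i$ at some budget $b\in[1,1+\beta]$. Then $1\le b_i\le b\le 1+\beta$. Lowering her budget from $b$ to $b_i$ keeps $x_i$ affordable and makes no new bundle affordable. So $x_i$ is also her demand at $b_i$.

\item By Lemma \ref{lem:clear}, $z_j=\sum_i x_{ij}-D_j$ if $p_j>0$, and $0\le z_j\le\max\{0,\sum_i x_{ij}-D_j\}$ if $p_j=0$. Hence $\|z\|\le\|\sum_i x_i-D\|\le\sqrt{\sigma M}/2$.
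\end{itemize}
The output is therefore a $(\sqrt{\sigma M}/2,\beta)$-CEEI. This completes the proof of Theorem \ref{thm:main}. \qed

\begin{rem}
In \cite[Remark 2]{OPR}, membership is shown in a more general form: each budget must lie within a given $\epsilon>0$ of a given target $b_i^0\in[1,1+\beta]$. Our proof covers this too. Draw the budget of student $i$ uniformly from
\[
[L_i,U_i]=[1,1+\beta]\cap[b_i^0-\epsilon/2,\ b_i^0+\epsilon/2],
\]
which has positive length. In \eqref{eq:F}, replace $1+\beta$ by $U_i$ and $1/\beta$ by $1/(U_i-L_i)$. At the end, output $b_i=\max\{L_i,\ p\cdot x_i\}$. Nothing else changes.
\end{rem}

\end{document}
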